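\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\tG}{\tilde{G}}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Kempe chain reducibility is complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kempe chain reducibility arguments use one fact about the graph outside a ring: its chains do not cross. We prove that no bounded number of Kempe changes yields more information. Every abstract pattern of non-crossing chains, evolving arbitrarily through $k$ Kempe changes, occurs in a plane graph. Hence a configuration is D-reducible if and only if a bounded number of Kempe changes always suffices to extend a coloring to it. In particular, Kempe's argument for vertices of degree five cannot be repaired by any bounded number of further changes. Moreover, the coloring count cones of Dvo\v{r}\'ak and Lidick\'y do not shrink when the chains are followed through more changes.
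\end{abstract}

\medskip

The proofs of the Four Color Theorem~\cite{ah,rsst,ikmmtt} rest on reducible configurations. A \emph{configuration} $K$ is a near-triangulation whose outer face is bounded by a cycle $C$, its \emph{ring}. We are given a $4$-coloring of another near-triangulation $G$ bounded by $C$, and we want to modify it so that its restriction to $C$ extends to $K$. The tool is a \emph{Kempe change}: split the four colors into two pairs, and exchange the two colors in any set of components of the subgraphs induced by these pairs.

Since $G$ is unknown, the method of Birkhoff~\cite{bir} and Heesch~\cite{hee} replaces it by an opponent, who before each change announces how the components connect the vertices of $C$. The only restriction is that the connections do not cross. If we can win against every opponent, then $K$ is \emph{D-reducible}. This opponent appears much stronger than any graph. The opponent may answer afresh in every round, while in a graph all the answers are determined by one initial coloring. They are also correlated, as a parity theorem of Tutte~\cite{tut} shows. This raises the following question.

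\begin{problem}\label{prob}
Is there a configuration that is not D-reducible, but for which a bounded number of Kempe changes suffices in every near-triangulation $G$?
\end{problem}

The oldest case is a vertex of degree five. Kempe~\cite{kem} claimed that two changes suffice, and Heawood~\cite{hea} found the error. Errera~\cite{err} showed that repeating Kempe's changes may cycle forever, although a different change succeeds in his example. Kittell~\cite{kit} studied a larger set of changes, and computations of Tilley~\cite{til} suggest that some sequence of changes always succeeds. A bound on its length would imply the Four Color Theorem. Whitney and Tutte~\cite{wt} studied the limits of the abstract method, but as far as we know, it has not been shown that actual graphs attain these limits. We show that they do.

\begin{theorem}\label{thm-complete}
A configuration $K$ with ring $C$ is D-reducible if and only if there is an integer $k$ with the following property. For every near-triangulation $G$ bounded by $C$, every $4$-coloring of $G$ can be turned by at most $k$ Kempe changes into one whose restriction to $C$ extends to $K$.
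\end{theorem}

\begin{theorem}\label{thm-five}
For every $k$, there is a plane triangulation $T$, a vertex $u$ of degree five, and a $4$-coloring of $T-u$ such that after every sequence of at most $k$ Kempe changes in $T-u$, all four colors appear on the neighbors of $u$.
\end{theorem}

Block-count reducibility~\cite{gs} is the counting form of the method. Dvo\v{r}\'ak and Lidick\'y~\cite{dl} expressed it by a cone $B_d$ containing the vector of extension counts of every near-triangulation with a ring of length $d$. They conjectured that one ray of $B_5$ can be omitted, which would strengthen the Four Color Theorem. The cone $B_d$ accounts for a single Kempe change, and one could hope to cut off this ray by accounting for several. We prove that this gives exactly $B_d$ again, for every ring length and every number of changes (Corollary~\ref{cor-cone}). On the positive side, we verify their conjecture for Kempe classes without closed chains (Theorem~\ref{thm-parity}).

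We do not decide their conjecture in general, nor whether a single graph can satisfy Theorem~\ref{thm-five} for all $k$ at once. Our graphs are very large and need not be internally $6$-connected. The proofs use neither a computer nor the Four Color Theorem.

\section{Definitions}

As in~\cite{dl}, we work in the dual, with $3$-edge-colorings.

\subsection{Near-cubic graphs and Kempe chains}

A \emph{plane near-cubic graph} $\tG$ is a connected plane graph $G$, possibly with loops and parallel edges, in which one vertex $v$ has degree $d\ge 2$ and all others have degree three. The half-edges at $v$ are the \emph{legs}, numbered $0,\ldots,d-1$ in cyclic order. We picture $\tG$ in a disk whose boundary is $v$. We call $\tG$ \emph{solid} if $G-v$ is connected and there is no loop at $v$.

A \emph{coloring} of $\tG$ assigns colors $1,2,3$ to the edges so that each vertex other than $v$ sees all three. A \emph{precoloring} is a map $\psi$ from the legs to $\{1,2,3\}$ whose three color classes have sizes of the same parity. Every coloring restricts to a precoloring.

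For a color $c$, let $\tau_c\in S_3$ exchange the other two colors. The edges not colored $c$ split into \emph{$c$-chains}. Each of them is either \emph{open}, a path joining two legs, or \emph{closed}, a cycle avoiding $v$. A \emph{$c$-matching} of $\psi$ is a non-crossing perfect matching of the legs not colored $c$. The ends of the open $c$-chains form such a matching. A \emph{Kempe change} applies $\tau_c$ to the edges of any set of $c$-chains, for one color $c$.

The dual of a solid graph is a near-triangulation bounded by a cycle, possibly with parallel edges. Identify its four colors with $\mathbb{Z}_2^2$, and give each edge of $G$ the difference of the colors on its two sides. Under this standard correspondence, Kempe changes of $4$-colorings are exactly the Kempe changes just defined.

\subsection{Kempe systems}

We now keep only the formal properties of chains. A \emph{Kempe system} with $d$ legs is a set $\Omega$ of \emph{states} with an action of $S_3$. Each state $s$ has a precoloring $\psi_s$ and, for each color $c$, a finite set $K_c(s)$ of \emph{$c$-chains}. For each $I\subseteq K_c(s)$ there is a state $s^I$, obtained from $s$ by a \emph{Kempe change}; the color $c$ will be clear from the context. We require the following.
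\begin{itemize}
\item[(i)] Each chain is open or closed. Each open chain has two legs as its ends, and the ends of the open $c$-chains form a $c$-matching $M_c(s)$ of $\psi_s$.
\item[(ii)] The precoloring of $s^I$ arises from $\psi_s$ by applying $\tau_c$ at the ends of the chains of $I$. Moreover, $K_c(s^I)=K_c(s)$, $s^\emptyset=s$, $s^{K_c(s)}=\tau_cs$, and $(s^I)^J=s^{I\triangle J}$.
\item[(iii)] For $\pi\in S_3$, we have $\psi_{\pi s}=\pi\circ\psi_s$, $K_{\pi(c)}(\pi s)=K_c(s)$, and $(\pi s)^I=\pi(s^I)$.
\end{itemize}
The colorings of a plane near-cubic graph form a Kempe system. We call $I\subseteq K_c(s)$ \emph{proper} if $\emptyset\ne I\ne K_c(s)$.

The opponent's strategies are described by \emph{free systems}, built as follows. Start with six states $\pi s$, for $\pi\in S_3$, with precolorings $\pi\circ\psi$. To \emph{expand} a color $c$ at a state $t$ for which $K_c(t)$ is not yet defined, choose any $c$-matching $M$ of $\psi_t$. Let $K_c(t)$ consist of one open chain for each pair of $M$, or of a single closed chain if $M=\emptyset$. Create a new state $t^I$ for each proper $I$, and do the same at the states $\pi t$ as dictated by (ii) and (iii). In particular, $\tau_c(t^I)=t^{K_c(t)\setminus I}$, and the action of $S_3$ stays free.

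At a new state, we call $c$ the \emph{old} color and the other two colors \emph{fresh}. Expanding all fresh colors, indefinitely, gives a Kempe system. The six initial states have \emph{depth} $0$, and $t^I$ has depth one more than $t$. A Kempe change alters the depth by at most one.

Systems can be combined into \emph{networks}. Place finitely many disjoint disks, the \emph{blocks}, inside a larger disk, and assign to each a Kempe system with legs on the boundary of the block. Using disjoint curves, the \emph{strands}, join each leg to another leg or to the boundary of the large disk. A state of the network is a choice of a state in each block such that legs joined by a strand have the same color. Its $c$-chains are the closed $c$-chains of the blocks, together with the paths and cycles obtained by concatenating their open $c$-chains. Kempe changes and permutations act blockwise. This is again a Kempe system. If all blocks are graphs, it is the system of the graph obtained by gluing them.

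Finally, a state $t$ \emph{$0$-simulates} a state $s$, possibly of another system, if $\psi_t=\psi_s$ and $M_c(t)=M_c(s)$ for all $c$. It \emph{$(k+1)$-simulates} $s$ if, in addition, for every $c$ and every $I\subseteq K_c(t)$ there is $J\subseteq K_c(s)$ such that $t^I$ $k$-simulates $s^J$. The open chains of $I$ and $J$ then have the same ends. Note that $I$ may contain closed chains. Induction on $k$ gives the following.

\begin{observation}\label{obs}
The relation of $k$-simulation is transitive, is preserved by permuting colors, and implies $(k-1)$-simulation. If the state of each block of a network is replaced by a state that $k$-simulates it, then the new state of the network $k$-simulates the original one.
\end{observation}

\section{Reducibility and coloring count cones}

The following is our main result. We prove it in Section~\ref{sec-con}.

\begin{theorem}\label{thm-main}
For every state $s$ of a Kempe system and every $k\ge0$, there is a solid plane near-cubic graph with a coloring that $k$-simulates $s$.
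\end{theorem}

Let $\mathcal{E}_0$ be a set of precolorings invariant under $S_3$. Let $\mathcal{E}_{i+1}$ consist of the elements of $\mathcal{E}_i$ and of all precolorings $\psi$ for which there is a color $c$ with the following property: for every $c$-matching $M$ of $\psi$, applying $\tau_c$ on some set of pairs of $M$ gives an element of $\mathcal{E}_i$. The least $i$ with $\psi\in\mathcal{E}_i$ is the \emph{level} of $\psi$. A configuration is \emph{D-reducible} if every precoloring has finite level when $\mathcal{E}_0$ is the set of precolorings that extend to it. The next corollary shows that the level is exactly the number of changes needed in the worst graph, and thus it implies Theorem~\ref{thm-complete}.

\begin{corollary}\label{cor-level}
If $\psi\in\mathcal{E}_k$, then from every coloring of a plane near-cubic graph extending $\psi$, at most $k$ Kempe changes lead to a precoloring in $\mathcal{E}_0$. If $\psi\notin\mathcal{E}_k$, then this fails for some coloring of a solid graph.
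\end{corollary}
\begin{proof}
The first claim is immediate by induction on $k$. For the second one, build a free system from a state $s$ with $\psi_s=\psi$. Consider a state of depth $j<k$ whose precoloring is not in $\mathcal{E}_{k-j}$. By the definition of $\mathcal{E}_{k-j}$, we can expand each color using a matching for which no Kempe change leads to $\mathcal{E}_{k-j-1}$. With these choices, no state of depth at most $k$ has its precoloring in $\mathcal{E}_0$. Any coloring that $k$-simulates $s$ is as required.
\end{proof}

We turn to counting. A \emph{signature} is a non-crossing matching of some of the legs, with each pair marked ``equal'' or ``different''. A precoloring $\psi$ is \emph{$c$-compatible} with a signature if its matching is a $c$-matching of $\psi$ and the marks agree with $\psi$. The \emph{coloring count cone} $B_d$ of~\cite{dl} consists of the vectors $x$, indexed by precolorings, for which there is a non-negative vector $y$, indexed by signatures, such that
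\begin{equation}\label{eq-cone}
x(\psi)=\sum_{S:\ \psi\text{ is $c$-compatible with }S}y(S)\qquad\text{for all $\psi$ and $c$.}
\end{equation}

To account for several changes, define the \emph{$0$-type} $T_0(s)$ of a state to be its precoloring together with its three matchings. Its \emph{$(k+1)$-type} $T_{k+1}(s)$ consists of $T_0(s)$ and of the types $T_k(s^I)$ for all colors $c$ and all sets $I$ of open $c$-chains, viewed as subsets of $M_c(s)$. A type is \emph{planar} if some coloring of a plane near-cubic graph has it.

For $k\ge1$, call a non-negative weighting of $k$-types \emph{balanced} if it is invariant under $S_3$ and the following holds for all $c$, $I$ and all $(k-1)$-types $U,U'$: the total weight of the types with $T_{k-1}(s)=U$ and $T_{k-1}(s^I)=U'$ does not change when $U$ and $U'$ are exchanged. Since $s\mapsto s^I$ is an involution, counting the states of any finite Kempe system by their types gives a balanced weighting.

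Let $B_d^k$ be the cone of vectors obtained from balanced weightings of \emph{planar} $k$-types by summing over the types with a given precoloring. It contains the vector of extension counts of every plane near-cubic graph with $d$ legs. Any restriction on how the three matchings can evolve in a plane graph during $k$ such changes is built into $B_d^k$.

\begin{corollary}\label{cor-cone}
For all $d\ge2$ and $k\ge1$, we have $B_d^k=B_d$.
\end{corollary}
\begin{proof}
Consider a balanced weighting. If $\psi$ is $c$-compatible with $S$, let $y(S)$ be the weight of the types with precoloring $\psi$ whose $c$-matching is that of $S$. For a fixed $c$, any two such precolorings differ by a Kempe change on pairs of $S$. Hence $y(S)$ depends neither on $\psi$ nor, by $S_3$-invariance, on $c$. This gives (\ref{eq-cone}), and thus $B^k_d\subseteq B_d$.

For the converse, since $B_d$ is a rational polyhedral cone, it suffices to consider integral $x$ and $y$ satisfying (\ref{eq-cone}). Note that $x$ is invariant under $S_3$. Let the states be the pairs $(\psi,i)$ with $1\le i\le x(\psi)$, with $S_3$ acting on $\psi$. Label the states with precoloring $\psi$ bijectively by the pairs $(S,j)$ such that $\psi$ is $3$-compatible with $S$ and $1\le j\le y(S)$. Use the same labeling for $\psi$ and $\tau_3\circ\psi$.

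The $3$-chains of a state labeled $(S,j)$ are the pairs of $S$, and a Kempe change alters the precoloring and keeps the label. The chains for the other two colors are determined by (iii). We obtain a finite Kempe system without closed chains. If a coloring $k$-simulates one of its states, then the sets $J$ in the definition of simulation are forced, and thus the two have the same $k$-type. By Theorem~\ref{thm-main}, all types in this system are planar. Counting its states shows that $x\in B_d^k$.
\end{proof}

\section{The cone $B_5$ and vertices of degree five}

In a precoloring of five legs, one color appears three times, and two \emph{singular} legs have the other two colors. The precoloring is of \emph{kind $a$} if the singular legs are consecutive, and of \emph{kind $b$} otherwise. In the dual, kind $b$ means that the ring uses all four colors.

\begin{proof}[Proof of Theorem~\ref{thm-five}]
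Let $\mathcal{E}_0$ be the set of precolorings of kind $a$. Up to symmetry, the only precoloring of kind $b$ is $(1,2,1,1,3)$. Take the $1$-matching $\{14\}$, the $2$-matching $\{02,34\}$, and the $3$-matching $\{03,12\}$. All Kempe changes using these matchings give precolorings of kind $b$. Hence $\mathcal{E}_k=\mathcal{E}_0$ for all $k$. By Corollary~\ref{cor-level}, some coloring of a solid graph stays of kind $b$ under any $k$ Kempe changes.

Take the dual near-triangulation and add a vertex $u$ adjacent to its ring. While there is a $2$-cycle, delete one of its edges and everything on its side not containing $u$. Since the two vertices of the $2$-cycle are adjacent, every Kempe change in the smaller graph is the restriction of one in the larger graph. We end with the required simple triangulation.
\end{proof}

Dvo\v{r}\'ak and Lidick\'y~\cite{dl} showed that $B_5$ has twelve rays. Eleven are generated by plane graphs, which we call \emph{basic}: the $5$-cycle, five trees with three vertices, and five graphs consisting of a vertex and a separate edge. The twelfth is generated by the indicator vector of kind $b$. They conjectured that the extension counts of every plane graph lie in the cone $B_5'$ generated by the basic graphs. By Corollary~\ref{cor-cone}, the twelfth ray lies in $B_5^k$ for all $k$, and thus no cone $B_5^k$ proves this conjecture.

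Closed chains are essential here. The parity theorem of Tutte~\cite{tut}, in its edge-coloring form~\cite{kau}, states that a Kempe change in a cubic planar graph preserves the parity of the total number of $2$-colored cycles. A \emph{Kempe class} is an equivalence class of colorings under sequences of Kempe changes.

\begin{theorem}\label{thm-parity}
Let $\mathcal{K}$ be a Kempe class of a plane near-cubic graph $\tG$ with five legs. If the total number of closed chains has the same parity in all colorings of $\mathcal{K}$, then the vector counting the colorings of $\mathcal{K}$ by their precolorings belongs to $B'_5$.
\end{theorem}
\begin{proof}
Order the singular legs $p,q$ of a coloring so that $p-q\equiv1$ or $3\pmod 5$, and call $(p,q)$ its \emph{arc}. The difference is $1$ for kind $a$ and $3$ for kind $b$. A \emph{step} is the Kempe change on the $\psi(q)$-chain starting at $p$. Its other end $p'$ is $q+2$ or $q+4$, and thus the new arc is $(q,p')$. Steps permute $\mathcal{K}$. Given the precoloring, the previous and the next arc determine all three matchings, and conversely.

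The basic graphs have no closed chains. Under steps, their kinds repeat the patterns $a$, $abbb$, and $aab$, respectively. These patterns contain all eight words of length three. Hence every $\varphi\in\mathcal{K}$ has the same $0$-type as a coloring $\rho$ of some basic graph.

Glue $\tG$ to the mirror image of this basic graph. The open chains of $\varphi$ and $\rho$ form five cycles, and making a step in both is a Kempe change in a cubic planar graph. After it, the matching just used still agrees on the two sides, and so does the matching with one pair. The open chains now form five cycles if the remaining matchings agree, and four otherwise. By the parity theorem and the assumption, they agree.

By induction, the arcs in the orbit of $\varphi$ repeat those in the orbit of $\rho$, which visits each arc of the basic graph equally often. Since $\mathcal{K}$ is invariant under $S_3$, summing over the orbits proves the claim.
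\end{proof}

\section{The construction}\label{sec-con}

We prove Theorem~\ref{thm-main} by induction on $k$. The idea is to replace the given system by a network in which the first Kempe change can only permute the colors of whole blocks. Such a change costs the blocks nothing, and so it suffices to simulate them for $k-1$ changes. We begin with the case $k=0$.

\begin{lemma}\label{lemma-base}
Let $\psi$ be a non-constant precoloring, and let $M_c$ be a $c$-matching of $\psi$ for $c=1,2,3$. Some solid plane near-cubic graph has a coloring extending $\psi$, with these three matchings and with no closed chains.
\end{lemma}
\begin{proof}
First we find some coloring extending $\psi$. Working inwards from the boundary, take two consecutive legs. Join them if they have the same color; otherwise attach them to a new vertex, whose third edge becomes a leg of the third color. The parity condition is preserved, and thus we end with no legs.

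Next we give an operation that changes only the $3$-matching. Let $p$ and $q$ be legs not colored $3$ such that all legs between them have color $3$. Cut the legs $p,\ldots,q$ into outer and inner halves. Connect the outer halves of $p$ and $q$ into a path $P$ colored alternately $1$ and $2$, and attach the outer halves of the legs between them, in order, to internal vertices of $P$. Choose $P$ so that no two attachment vertices are adjacent and its first and last internal vertices are not attachment vertices. Attach a mirror image of $P$ to the inner halves. Join each remaining internal vertex of $P$ to its mirror image by an edge of color $3$.

A $1$-chain or $2$-chain entering through an outer half reaches one of these new edges of color $3$, crosses it, and leaves by the mirror route through the inner half of the same leg. Hence the $1$-matching and the $2$-matching are unchanged. In the $3$-matching, $p$ is now paired with $q$, and if they had other partners, these are now paired with each other.

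Performing the operation for all choices of $p$ and $q$ makes the graph solid. Further operations produce any $3$-matching $M$. To see this, number the legs not colored $3$ by $1,\ldots,2m$. The matching $\{1,2\},\{3,4\},\ldots$ is obtained directly. Any other $M$ contains pairs $\{i,j\}$ and $\{i+1,i+2\}$ with $j>i+2$. It arises by one operation from the matching that has $\{i,i+1\}$ and $\{i+2,j\}$ instead, and we use induction on the total length of the pairs. Treating the other two colors in the same way, we obtain $M_1$, $M_2$, and $M_3$.

It remains to remove closed chains; say there is a closed $3$-chain. As $\psi$ is not constant, there is also an open $3$-chain. Since the graph is solid, some edge $xy$ of color $3$ joins a closed $3$-chain to an open one. Let $e_1,e_2$ be the other half-edges at $x$ and $e_3,e_4$ those at $y$, in cyclic order. Replace $x$ and $y$ by a ladder whose sides run from $e_1$ to $e_4$ and from $e_2$ to $e_3$ and whose rungs have color $3$. Use one rung if $e_1$ and $e_4$ have different colors, and two rungs otherwise.

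The $1$-chain and the $2$-chain through $xy$ now zigzag through the ladder between the same ends as before, while the two $3$-chains merge. The graph stays solid, the matchings are unchanged, and there is one closed chain fewer. Repeating this finishes the proof.
\end{proof}

When we split a system into two blocks, each must choose its matchings without knowing the state of the other. The next lemma does this. It is a planar version of a basic protocol in the garden-hose model of Buhrman, Fehr, Schaffner, and Speelman~\cite{bfss}.

Consider a disk divided by a vertical segment carrying $n$ points. A \emph{left wiring} of a set $A$ of points on the left part of the boundary is a non-crossing perfect matching of $A$ and the $n$ points, drawn in the left half, in which no two points of $A$ are paired. \emph{Right wirings} are defined symmetrically. The union of a left and a right wiring consists of paths and cycles, each of which meets the segment.

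\begin{lemma}\label{lemma-hose}
Let $\mathcal{A}$ and $\mathcal{B}$ be finite sets and $d\ge2$. For $a\in\mathcal{A}$ and $b\in\mathcal{B}$, let $A_a$ and $B_b$ be sets of at most $d$ points on the left and the right part of the boundary, respectively, all with sizes of the same parity. Let $M_{ab}$ be a non-crossing perfect matching of $A_a\cup B_b$. Then for some $n$ with $1\le n\le 9d(|\mathcal{B}|+1)$, there are left wirings $L_a$ of $A_a$ and right wirings $R_b$ of $B_b$ such that for all $a$ and $b$, the ends of the paths of $L_a\cup R_b$ form $M_{ab}$.

Moreover, given two pairs $(a_1,b_1)$ and $(a_2,b_2)$ with $a_1\ne a_2$ and with non-empty matchings, we can ensure that $L_{a_1}\cup R_{b_1}$ and $L_{a_2}\cup R_{b_2}$ contain no cycles.
\end{lemma}
\begin{proof}
Let $p\in\{d,d+1\}$ have the parity of the sets $A_a$. Divide the segment into a top section with $p$ points, followed by a section with $p+|B_b|$ points for each $b\in\mathcal{B}$.

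The wiring $R_b$ joins the top section to the first $p$ points of section $b$ by nested arcs. It joins the remaining points of section $b$ to $B_b$, and it pairs consecutive points within each of the other sections. The wiring $L_a$ joins $A_a$ to the first points of the top section, and pairs the remaining points of that section consecutively.

With these choices, when the right wiring is $R_b$, the points of section $b$ lead, from top to bottom, to these spare pairs, to the points of $A_a$ from bottom to top, and to the points of $B_b$ from top to bottom. This lists $A_a\cup B_b$ in the cyclic order of the boundary. Hence, within each section $b$, we can let $L_a$ close the spare pairs into cycles and pair the other points according to $M_{ab}$. This proves the first claim with $n_0\le(2d+1)(|\mathcal{B}|+1)$ points.

Suppose $L_{a_1}\cup R_{b_1}$ contains a cycle. It also contains a path, and thus there are two consecutive points of the segment, one on a cycle and one on a path. Replace them by four points $w_1,\ldots,w_4$. Each wiring pairs some $w_i$ with $w_{i+1}$ and uses the other two points, in order, in place of the old ones. On the left, take $i=1$ for $a_1$ and $i=2$ for all other $a$. On the right, take $i=3$ for $b_1$ and $i=1$ for all other $b$. The effect is as follows.
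\begin{center}
\begin{tabular}{c|c|c}
&$b=b_1$&$b\ne b_1$\\ \hline
$a=a_1$&the cycle and the path merge&one new cycle\\
$a\ne a_1$&no change&no change
\end{tabular}
\end{center}
In all cases the ends of the paths are preserved. Thus we can remove all cycles for $(a_1,b_1)$ without creating any for $(a_2,b_2)$, and then do the same with the roles exchanged. Each of the two pairs had at most $n_0/2$ cycles, so we end with at most $3n_0$ points.
\end{proof}

\begin{lemma}\label{lemma-split}
Let $s$ be a state of a Kempe system $\Omega$ with $\psi_s$ non-constant, let $c$ be a color, and let $k\ge0$. Suppose the legs are divided into two cyclic intervals $A$ and $B$, each containing a pair of $M_c(s)$, such that no pair of $M_c(s)$ meets both. Then there is a network of two blocks, carrying the legs $A$ and $B$ and joined by a non-empty set of strands, with a state $z_0$ such that
\begin{itemize}
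\item $z_0$ $k$-simulates $s$,
\item $z_0$ has no closed chains, and
\item all strands between the blocks have color $c$ in $z_0$.
\end{itemize}
\end{lemma}
\begin{proof}
We can assume $c=3$. Let $d$ be the number of legs, and for $0\le j\le k$ define
$$h_0=6\cdot2^d,\quad n_j=9d(h_j+1),\quad h_{j+1}=2^{n_j+1}h_j,$$
$$m_{k+1}=1,\quad m_j=n_j(m_{j+1}+1).$$
Put $A$ on the left and $B$ on the right, and join the blocks by $N\ge m_0$ parallel strands, the \emph{cable}. Both $A$ and $B$ contain an even number of legs not colored $3$. Hence we can choose the parity of $N$ so that $\psi_s$, together with color $3$ on the cable, gives a precoloring of each block.

The two blocks will be free systems starting from states $l_0$ and $r_0$ with these precolorings, and $z_0=(l_0,r_0)$. First expand color $3$ at $l_0$ and $r_0$, using the restrictions of $M_3(s)$. All block states present after this belong to \emph{generation} $0$. For each of them, we regard the color of the cable as old and the other two as fresh. States created by expanding a fresh color in generation $j$ belong to generation $j+1$.

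For $j=0,\ldots,k+1$, we define an $S_3$-invariant set $Z_j$ of states of the network and an $S_3$-equivariant map $f:Z_j\to\Omega$ such that the following hold.
\begin{itemize}
\item[(a)] $|Z_j|\le h_j$. Both components of each $z\in Z_j$ belong to generation $j$ and have the same old color.
\item[(b)] The states $z$ and $f(z)$ have the same precoloring and the same matching for the old color.
\item[(c)] For each fresh color $e$ of $z\in Z_j$, some color other than $e$ appears on at least $m_j$ strands of the cable.
\end{itemize}

We use the following rule to translate Kempe changes. Suppose $M_e(z)=M_e(f(z))$. The \emph{reference chain} is the $e$-chain of $z$ through the topmost cable strand not colored $e$. If there is no such strand, it is the one ending at the first leg not colored $e$. For $I\subseteq K_e(z)$, let $I^*\subseteq K_e(f(z))$ consist of the open chains with the same ends as those of $I$, together with all closed chains if $I$ contains the reference chain. The map $I\mapsto I^*$ commutes with symmetric differences, complements, and permutations of colors.

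Let $f(z_0)=s$, let $Z_0$ consist of the states $\pi(z_0^I)$ for $\pi\in S_3$ and $I\subseteq K_3(z_0)$, and set $f(\pi(z_0^I))=\pi(s^{I^*})$. The pair $(\pi,I)$ is determined by the state up to replacing $\pi$ by $\pi\tau_3$ and $I$ by its complement. Hence $f$ is well defined, and (a)--(c) hold.

\medskip\noindent\emph{Expanding the fresh colors.}
Suppose $Z_j$ is defined, where $j\le k$. By (c), for each state of $Z_j$ and each of its fresh colors, exactly one permutation takes that color to $3$ and gives color $1$ to the topmost cable strand not colored $3$. This permutation depends only on the fresh color and on the cable, so it is the same for both blocks. It thus suffices to expand color $3$ in states normalized in this way.

Fix a normalized coloring $x$ of the cable. Let $Z$ be the set of states of $Z_j$ in which the cable is colored by $x$ and $3$ is fresh. Let $\mathcal{A}$ and $\mathcal{B}$ be the sets of their left and right components. For $a\in\mathcal{A}$, let $A_a$ be the set of legs of $A$ not colored $3$ in $a$, and define $B_b$ similarly. The sizes of all these sets have the parity of the number of strands not colored $3$ by $x$. Let $M_{ab}=M_3(f(a,b))$ if $(a,b)\in Z$, and choose $M_{ab}$ arbitrarily otherwise.

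Apply Lemma~\ref{lemma-hose}, obtaining wirings with $n\le n_j$ points. When $j=0$, use as the two special pairs the normalizations of $z_0$ for its fresh colors $1$ and $2$. Their left components differ since $S_3$ acts freely, and their matchings are non-empty since $\psi_s$ is not constant.

By (c), some color $g\ne3$ appears on at least $n(m_{j+1}+1)$ strands. Divide the strands not colored $3$ into $n$ consecutive \emph{groups} of odd size, each with at least $m_{j+1}$ strands of color $g$. To do so, choose each of the first $n-1$ groups as short as possible. Each then uses at most $m_{j+1}+1$ strands of color $g$, and the last group is odd by parity.

Replace the $i$-th point of the wirings by the $i$-th group $w_1,\ldots,w_{2t+1}$. On the left, use $w_1$ in place of the old point and add the pairs $w_2w_3,\ldots,w_{2t}w_{2t+1}$. On the right, use $w_{2t+1}$ and add the pairs $w_1w_2,\ldots,w_{2t-1}w_{2t}$. This only lengthens the paths and cycles. Expand color $3$ at all states of $\mathcal{A}$ and $\mathcal{B}$ using the resulting matchings.

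After doing this for all $x$, every $z\in Z_j$ $0$-simulates $f(z)$. Moreover, for each fresh color $e$, every $e$-chain of $z$ contains a whole group. In particular, $z$ has at most $n_j$ such chains. The choice of the special pairs ensures that $z_0$ has no closed chains.

\medskip\noindent\emph{The next generation.}
Let $Z_{j+1}$ consist of the states $z^I$, where $z\in Z_j$, the color $e$ is fresh, and $I\subseteq K_e(z)$ is proper. Set $f(z^I)=f(z)^{I^*}$.

Such a change recolors at least one group and leaves at least one group unchanged. Thus it is proper in both blocks, which gives (a). Afterwards, each of the two colors other than $e$ appears on at least $m_{j+1}$ strands, which gives (c). Condition (b) is immediate.

We need to check that $f$ is well defined. In a free system, a state of generation $j+1$ determines its old color $e$, and it determines the state from which it was created up to $\tau_e$. The two components of $z$ agree on the cable, which is not entirely colored $e$. Hence $z^I$ determines $(z,I)$ up to replacing $z$ by $\tau_ez$ and $I$ by its complement. This replacement does not alter $f(z)^{I^*}$.

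\medskip
Finally, make all remaining expansions arbitrarily. Consider any Kempe change $I$ at a state $z\in Z_j$ with $j\le k$. We claim that
$$z^I\in Z_{j-1}\cup Z_j\cup Z_{j+1}\quad\text{and}\quad f(z^I)=f(z)^{I^*},$$
where $Z_{-1}=\emptyset$. For a fresh color, this holds by definition if $I$ is proper and by equivariance otherwise. For the old color, write $z=y^J$, where $y\in Z_{j-1}$ if $j>0$ and $y$ is a permutation of $z_0$ if $j=0$. Then $z^I=y^{J\triangle I}$, and the claim follows from the same claim at $y$. By downward induction on $j$, and induction on the number of changes, each $z\in Z_j$ $(k-j)$-simulates $f(z)$. In particular, $z_0$ $k$-simulates $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that $\psi_s$ is not constant. We prove by induction on $k$ that the coloring can moreover be chosen without closed chains. For $k=0$, this is Lemma~\ref{lemma-base}.

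Let $k\ge1$. Start with the network whose only block is in state $s$, and process the colors $c=1,2,3$ in turn. While the $c$-matching of some block has at least two pairs, choose a pair whose ends are consecutive among the legs not colored $c$. Let $B$ consist of its ends and the legs between them, let $A$ consist of the other legs, and replace the block by the network from Lemma~\ref{lemma-split}. The new strands have color $c$. Hence both new blocks have non-constant precolorings and fewer pairs in their $c$-matchings, and the process terminates.

When color $c$ has been processed, each block has a single open $c$-chain. Later replacements preserve the matchings of the replaced block and create no closed chains. Thus the final state $z$ of the network has the following properties.
\begin{itemize}
\item It $k$-simulates $s$, by Observation~\ref{obs}.
\item The open chains of the blocks do not concatenate into any cycle.
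\item For each block and each color $c$, all open $c$-chains of the block lie on the same chain of the network.
\end{itemize}

By the induction hypothesis, the state $s_i$ of each block is $(k-1)$-simulated by a coloring $\varphi_i$ of a solid graph without closed chains. Gluing these graphs gives a solid plane near-cubic graph with a coloring $\varphi$. This coloring has no closed chains and $0$-simulates $z$.

Consider any Kempe change of $\varphi$, say on $c$-chains. In each block it recolors either all $c$-chains or none, and thus it replaces $\varphi_i$ by $\tau_c\varphi_i$ or by $\varphi_i$. These colorings $(k-1)$-simulate $\tau_cs_i$ and $s_i$, respectively. Applying $\tau_c$ to the same blocks of $z$ is a Kempe change of $z$, and by Observation~\ref{obs}, its result is $(k-1)$-simulated by the new coloring. Therefore $\varphi$ $k$-simulates $z$, and hence also $s$.

If $\psi_s$ is constant, place next to $s$ a single edge of another color, giving two additional consecutive legs. Apply the previous case to this network, and then join the two additional legs. By Observation~\ref{obs}, the resulting coloring $k$-simulates the disjoint union of $s$ and a circle, and thus it $k$-simulates $s$.
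\end{proof}

\end{document}
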